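\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
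\newcommand{\Or}{\mathcal O}
\newcommand{\Hh}{\mathrm H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Local-global divisibility on abelian varieties with irreducible torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that irreducibility of the $p$--torsion does not guarantee a positive answer either to Cassels' divisibility question or to the local-global divisibility problem. For every odd prime $p$ we construct a principally polarized abelian variety over $\Q$, with absolutely irreducible $p$--torsion, whose Tate-Shafarevich group has an element that is not divisible by $p^2$ in the Weil-Ch\^atelet group. We also construct such a variety with a rational point that is divisible by $p^2$ over every completion but not over $\Q$. Over suitable number fields the second failure already occurs in dimension $3$, for every odd $p$, and we prove that no smaller dimension works for all of these primes.
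\end{abstract}

\medskip
\textbf{Mathematics Subject Classification (2020)}: 11G10, 11R34, 14G12.

\section{Introduction}

Let $A$ be an abelian variety over a number field $k$ and let $p$ be a prime. We write $k_v$ for the completion of $k$ at a place $v$ and $\Sha(k,A)\subseteq\Hh^1(k,A)$ for the Tate-Shafarevich group. We are concerned with two problems. The first was formulated in 2001 for all commutative algebraic groups. The second goes back to 1962, when it was asked for elliptic curves.

\begin{Problem}[Dvornicich and Zannier, \cite{DZ1}]\label{prob1}
Suppose that $P\in A(k)$ lies in $p^nA(k_v)$ for almost all $v$. Does $P$ lie in $p^nA(k)$?
\end{Problem}

\begin{Problem}[Cassels, \cite{Cas}]\label{prob2}
Is $\Sha(k,A)$ contained in $p^n\Hh^1(k,A)$?
\end{Problem}

For elliptic curves over $\Q$ both answers are positive when $p\geq5$ (see \cite{PRV,CS}), and both can be negative for $p^n=4$ and $p^n=9$ (see \cite{Cr2} and the survey \cite{DP}). In \cite{Cr1} Creutz found, for every $p$, an abelian variety over $\Q$ for which Problem \ref{prob2} has a negative answer. His examples come from Jacobians of cyclic covers of degree $p$. For odd $p$ their $p$--torsion is reducible, because of the kernel of $1-\zeta_p$.

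Several positive results assume that $A[p]$ is irreducible. Paladino \cite{Pal} obtained the local-global divisibility by $p$ under a strong form of this hypothesis, when $p>\dim A+1$. \c{C}iperiani and Stix \cite{CS} gave a criterion for all the powers of $p$: it asks that $\Hh^1(\Gal(k(A[p])/k),A[p])$ vanish and that $A[p]$ and $\End(A[p])$ have no common irreducible subquotient. Lombardo and Paladino \cite{LP} applied this criterion to irreducible modules, keeping the second condition as a hypothesis.

It is natural to ask how far irreducibility alone goes. For Problem \ref{prob1} one exception is known. When $p\equiv2\pmod3$, Gillibert and Ranieri \cite{GR} found counterexamples for $p^2$ among elliptic curves, over suitable number fields, whose mod $p$ image has order $3$. By Ranieri's classification \cite{Ran}, there is no counterexample with irreducible $p$--torsion among elliptic curves when $p\equiv1\pmod3$. To our knowledge, the question was open for these primes in higher dimension. For every odd $p$ it was also open over $\Q$, and for Problem \ref{prob2} it was open over any number field. We answer it in Section \ref{sec:thm1}.

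\begin{theorem}\label{thm:1}
Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] There is a principally polarized abelian variety $A$ over $\Q$ such that $A[p]$ is absolutely irreducible and, for every $n\geq2$, some point of $A(\Q)$ is divisible by $p^n$ over every completion of $\Q$ but not in $A(\Q)$.
\item[(b)] There is a principally polarized abelian variety $A$ over $\Q$ such that $A[p]$ is absolutely irreducible and $\Sha(\Q,A)\not\subseteq p^2\Hh^1(\Q,A)$.
\end{itemize}
\end{theorem}

The dimension of such varieties must tend to infinity with $p$ (see Remark \ref{rem:growth}). If the base field may vary, then for Problem \ref{prob1} one dimension serves all odd primes. In Section \ref{sec:thm2} we find the least one.

\begin{theorem}\label{thm:2}
Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] There are a number field $L$ and a principally polarized abelian threefold $A$ over $L$ such that $A[p]$ is absolutely irreducible and, for every $n\geq2$, some point of $A(L)$ is divisible by $p^n$ over every completion of $L$ but not in $A(L)$.
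\item[(b)] Assume that $p\equiv1\pmod{15}$. Let $A$ be an abelian variety of dimension at most $2$ over a number field, with $A[p]$ irreducible. Then Problems \ref{prob1} and \ref{prob2} have positive answers for every $n\geq1$.
\end{itemize}
\end{theorem}

We do not treat $p=2$, and we do not decide whether irreducibility suffices for divisibility by $p$ itself. We also leave open the least dimension for Problem \ref{prob2}.

\section{Preliminary Results}\label{prelim}

From now on $p$ is odd, and we identify a principally polarized abelian variety with its dual. For a finite group $G$ and a $G$--module $M$, let $\Hh^1_\loc(G,M)$ be the group of classes in $\Hh^1(G,M)$ that vanish on every cyclic subgroup.

Suppose that $\Hh^1_\loc(\Gal(k(A[p^n])/k),A[p^n])=0$. Then Problem \ref{prob1} has a positive answer, by \cite[Proposition 2.1]{DZ1}. If $A$ has a polarization of degree prime to $p$, so does Problem \ref{prob2}. Indeed, the obstruction to dividing an element of $\Sha(k,A)$ by $p^n$ lies in $\Sha^2(k,A[p^n])$. This group is dual to $\Sha^1(k,A[p^n])$, which is a subgroup of $\Hh^1_\loc$.

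We need criteria in the opposite direction. Let $A$ be principally polarized. Let $\delta_m$ be the Kummer map with values in $\Hh^1(\,\cdot\,,A[p^m])$ and put $\delta=\delta_1$. Tate's pairing $\la\ ,\ \ra_v$ between $\Hh^1(k_v,A)$ and $A(k_v)$ is given, with a suitable sign convention, by
\begin{equation}\label{tate}
\la\eta,P\ra_v=\inv_v(z\cup\delta_m(P))\qquad\text{if $\eta$ is the image of $z\in\Hh^1(k_v,A[p^m])$}
\end{equation}
(see \cite[Chapter I]{Mil}). We shall work with classes $c\in\Hh^1(k,A[p])$ that have the following property:
\begin{equation}\label{star}
\text{for every place $v$ there is $W_v\in A(k_v)[p]$ such that $c_v=\delta(W_v)$.}
\end{equation}
The next two lemmas are a form of Creutz's criterion \cite{Cr1} adapted to such classes.

\begin{lemma}\label{criterion}
Let $c$ satisfy \eqref{star}.
\begin{itemize}
\item[(a)] Suppose that $A(k)[p]=0$ and $0\neq c=\delta(Q)$, with $Q\in A(k)$. Then, for $n\geq2$, the point $p^{n-1}Q$ lies in $p^nA(k_v)$ for all $v$, but not in $p^nA(k)$.
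\item[(b)] Suppose that $\eta\in\Hh^1(k,A)$ satisfies $p\eta\in\Sha(k,A)$ and $\sum_v\la\eta_v,W_v\ra_v\neq0$. Then $p\eta\notin p^2\Hh^1(k,A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $Q-W_v\in pA(k_v)$ and $pW_v=0$, which gives the local assertion. If $p^{n-1}Q=p^nD$ with $D\in A(k)$, then $Q=pD$ and $c=0$.

(b) If $p\eta=p^2\eta'$, then $\eta-p\eta'$ is the image of some $y\in\Hh^1(k,A[p])$. As $pW_v=0$, formula \eqref{tate} and the reciprocity law give $\sum_v\la\eta_v,W_v\ra_v=\sum_v\inv_v(y\cup c)=0$.
\end{proof}

Let $\Lambda(k)=\varprojlim_m\Sel_{p^m}(k,A)\subseteq\Hh^1(k,T_pA)$, and let $\cS(k)$ be its image in the finite group $\Sel_p(k,A)$.

\begin{lemma}\label{witness}
Assume that $\Hh^1(\Gal(k(A[p])/k),A[p])=0$, that $c$ satisfies \eqref{star} and that $c\notin\cS(k)$. Then there is a class $\eta$ of $p$--power order satisfying the hypotheses of Lemma \ref{criterion}(b).
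\end{lemma}

\begin{proof}
The Selmer groups are finite, so $c$ is not in the image of $\Sel_{p^m}(k,A)$ for some $m$. By the first assumption and \v{C}ebotarev's theorem, there is a finite set $S$ of places such that $\Sel_p(k,A)$ injects into $\bigoplus_{v\in S}\Hh^1(k_v,A[p])$. Since $c\in\Sel_p(k,A)$, the element $(W_v)_{v\in S}$ is not in the image of
\[\Sel_{p^m}(k,A)\longrightarrow\bigoplus_{v\in S}A(k_v)/pA(k_v).\]
We apply Poitou-Tate duality \cite[Theorem 2.3.4]{MR1} to the Kummer conditions on $A[p^m]$ and to the conditions obtained by multiplying them by $p$ at the places of $S$. It describes the annihilator of this image in $\bigoplus_{v\in S}\Hh^1(k_v,A)[p]$. The annihilator consists of the localizations of the classes $\eta\in\Hh^1(k,A)[p^m]$ with $p\eta_v=0$ for $v\in S$ and $\eta_v=0$ for $v\notin S$. One of these classes therefore pairs nontrivially with $(W_v)_{v\in S}$.
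\end{proof}

We now describe the Galois images that produce classes satisfying \eqref{star}.

\begin{definition}\label{adm}
Let $M$ be a free $\Z/p^2\Z$--module of rank $2g$ with a perfect alternating form. Put $V=M/pM$, which we identify with $pM$. Let $\Gamma\subseteq\GSp(M)$ act faithfully on $V$, and let $\iota:V\to\mathfrak{sp}(V)$ be a homomorphism of $\Gamma$--modules. We call $(M,\Gamma,\iota)$ \emph{admissible} if:
\begin{itemize}
\item[(i)] the multiplier maps $\Gamma$ onto $\{\pm1\}$, and $V$ is a projective $\FF_p[\Gamma]$--module;
\item[(ii)] $\Gamma$ has a cyclic normal subgroup $C\subseteq\Sp(M)$ of order prime to $p$, which acts on $V\otimes\ov\FF_p$ through $2g$ distinct nontrivial characters, permuted transitively by $\Gamma$;
\item[(iii)] there is a $\Gamma$--equivariant map of sets $\theta:V\to V$ with $\iota(u)\theta(u)=u$ for all $u\in V$.
\end{itemize}
\end{definition}

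By (ii), the module $V$ is absolutely irreducible. By (iii), the map $\iota$ is injective. We put
\[N=\{1+p\,\iota(u)\mid u\in V\},\qquad G=N\rtimes\Gamma\subseteq\GSp(M),\qquad c\big((1+p\,\iota(u))\gamma\big)=u .\]
Then $c:G\to V$ is a cocycle. Its class is nonzero, since $N$ acts trivially on $V$ and $c|_N\neq0$.

\begin{lemma}\label{cyclic}
For every cyclic subgroup $Z$ of $G$ there is $a\in M$ such that $c(\sigma)=\sigma a-a$ for all $\sigma\in Z$.
\end{lemma}

\begin{proof}
Let $1+p\,\iota(u)$ generate $Z\cap N$. The group $Z$ fixes $u$, so it fixes $\theta(u)$. Choose $a\in M$ lifting $\theta(u)$. Then $\sigma\mapsto\sigma a-a$ is a cocycle of $Z$ with values in $pM=V$, and by (iii) it agrees with $c$ on $Z\cap N$. The difference is inflated from a subgroup of $\Gamma$, so it is a coboundary by (i). We remove it by changing $a$ by an element of $pM$.
\end{proof}

Suppose that $\Gal(k(A[p^2])/k)$ acts on $A[p^2]\simeq M$ as $G$ and that all its decomposition groups are cyclic. By Lemma \ref{cyclic}, the class $c$ then satisfies \eqref{star}, with $W_v=pa$.

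Condition (iii) will come from the following fact, which underlies Albert's twisted fields \cite{Al}.

\begin{lemma}\label{albert}
Let $F$ be a finite field of characteristic $p$, let $\tau$ be an automorphism of $F$ of odd order and let $a\in F^\times$. Then the symmetric form $\Tr_{F/\FF_p}\big(a(xy^\tau+x^\tau y)\big)$ is nondegenerate.
\end{lemma}

\begin{proof}
An element $x$ of the radical satisfies $ax^\tau=-(ax)^{\tau^{-1}}$. Taking norms to the fixed field of $\tau$, we find that the norm of $ax$ equals its opposite. Hence $x=0$.
\end{proof}

Finally, we attach a moduli space to an admissible triple. Fix a primitive $p^2$--th root of unity $\zeta$ and put $k_0=\Q(\sqrt{-1},\zeta+\zeta^{-1})$. This field is totally imaginary and does not contain $\zeta$. Let $Y'$ be the smooth quasi-projective $k_0$--scheme classifying principally polarized abelian varieties $A$ of dimension $g$, with a symplectic level $4$ structure and an isomorphism $M\simeq A[p^2]$ under which the Weil pairing is $\zeta^{\pm\la\ ,\ \ra}$. It has two geometric components, which are conjugate over $k_0$ and defined over $k_0(\zeta)$.

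The group $G$ acts freely on $Y'$, because of the level $4$ structure, and it exchanges the two components. So $Y=Y'/G$ is smooth and geometrically connected, and it carries a principally polarized abelian scheme $\A$. The class $c\in\Hh^1(Y,\A[p])$ defines an $\A$--torsor $\X\to Y$, which is smooth and projective. For a point $y\in Y(K)$, we have $\X_y(K)\neq\emptyset$ if and only if $c\in\delta(\A_y(K))$.

Let $K$ be a number field with $k_0\subseteq K$ and $\zeta\notin K$. A \emph{parameter space} over $K$ is a quasi-projective $K$--variety $X$ with a smooth surjective morphism to $Y_K$ whose fibres are geometrically connected. The $G$--cover $X'=X\times_YY'$ is then connected, with geometric monodromy group $G\cap\Sp(M)$. We call a point $x\in X(L)$ \emph{full} if $\Gal(L(\A_x[p^2])/L)$ is the whole of $G$. This implies that $\zeta\notin L$.

\begin{lemma}\label{hilbert}
A parameter space $X$ over $K$ has a full point $x$ over some finite extension $L$. Given a place $v$ of $K$ and a nonempty open set $\Omega\subseteq X(K_v)$, we can also require that $x\in\Omega$ under some $K$--embedding $L\to K_v$.
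\end{lemma}

\begin{proof}
Choose a finite \'etale map from a dense open subset of $X$ to an open subset of an affine space. The image of $\Omega$ is nonempty and open. By Hilbert's irreducibility theorem with weak approximation (see \cite[Chapter 3]{Se}), it contains a $K$--point whose fibre in $X'$ is connected. We take for $x$ its fibre in $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Most of this section serves part (b), for which we must keep $c$ out of $\cS$ without knowing the Selmer groups. We first realize $G$ so that $c$ violates the Selmer condition at a place above $p$. We then enlarge the field until \eqref{star} holds, while preserving $c\notin\cS$. Lastly we move the abelian variety so that its Weil restriction to $\Q$ has irreducible $p$--torsion. We begin with the group. Throughout this section $q=p^2$ and $\Or=W(\FF_q)$.

\begin{lemma}\label{group}
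There are an admissible triple $(M,\Gamma,\iota)$, a symplectic isomorphism of $M$ with $(\Or/p^2)^r\oplus(\Or/p^2)^r$ equipped with the form $\Tr(x\cdot y'-y\cdot x')$, and a nonzero vector $x_0\in\FF_q^r$ with the following property. For every $b\in\FF_q$ the map $\sigma_b(x,y)=(x+pby,y)$ belongs to $N$, and $c(\sigma_b)=(b^px_0,0)$.
\end{lemma}

\begin{proof}
The integer $p^5(p-1)^2-1$ is congruent to $3$ modulo $4$, so it has a prime factor $\ell_1\equiv3\pmod4$. Modulo $\ell_1$ the number $p$ is a square, so its order $f$ is odd. Let $r$ be the least common multiple of $f$ and $3$. Choose $j$ with $2j\equiv-5\pmod r$. Then $j\equiv2\pmod3$ and $p-1\equiv\pm p^j\pmod{\ell_1}$. According to the sign, either $(d,e)=(j,1)$ or $(d,e)=(j-1,-1)$ satisfies
\begin{equation}\label{relation}
1+p^d\equiv p^e
\end{equation}
modulo $\ell_1$. Adding multiples of $r$, we make $d$ even and $e$ odd, both positive. Then $(d,e)$ is congruent to $(2,1)$ or $(4,5)$ modulo $6$. It follows that \eqref{relation} also holds modulo $\ell_2=p^2-p+1$, where $p$ has order $6$.

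Let $\ell$ be the least common multiple of $\ell_1$ and $\ell_2$. Modulo $\ell$ the relation \eqref{relation} holds and $p$ has order $2r$. Moreover $-1$ is not a power of $p$, because it is not one modulo $\ell_1$.

Put $F=\FF_{p^{2r}}$, $R=W(F)/p^2$ and $M=R\oplus R$, with the form $\Tr(xy'-yx')$. Let $\Gamma$ be generated by the Frobenius $\varphi$, by the exchange of the two coordinates, and by the group $C=\mu_\ell$ acting as $(x,y)\mapsto(\omega x,\omega^{-1}y)$. The exchange has multiplier $-1$ and the other generators are symplectic. The subgroup $\la\varphi\ra$ has index prime to $p$, and $V$ is free over it by the normal basis theorem. The characters of $C$ on $V\otimes\ov\FF_p$ are the $4r$ distinct characters $\omega\mapsto\omega^{\pm p^i}$. Thus (i) and (ii) hold.

For $u\in F$ define an $\FF_p$--linear map $L_u:F\to F$ by
\[\Tr\big(L_u(y)\,y'\big)=\Tr\big(u^{p^e}(y\,y'^{\,p^d}+y^{p^d}y')\big),\]
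and put $\iota(u,u')(x,y)=(L_u(y),L_{u'}(x))$. Each $L_u$ is self-adjoint for the trace form, so $\iota$ takes values in $\mathfrak{sp}(V)$. By \eqref{relation} we have $\omega L_u\omega=L_{\omega u}$ for $\omega\in\mu_\ell$. Hence $\iota$ commutes with $C$, and it clearly commutes with the other generators. The automorphism $\varphi^d$ has odd order, so $L_u$ is bijective for $u\neq0$ by Lemma \ref{albert}. Therefore (iii) holds with $\theta(u,u')=(L_{u'}^{-1}u',L_u^{-1}u)$, where $L_0^{-1}0$ means $0$.

Now let $u\in\FF_q$. Since $d$ is even and $e$ is odd, we have
\[\Tr\big(L_u(y)\,y'\big)=\Tr_{\FF_q/\FF_p}\big(u^p\beta(y,y')\big)\]
for a nondegenerate symmetric $\FF_q$--bilinear form $\beta$ on $F$. The rank $r$ of $\beta$ is odd, so in a suitable basis its matrix is a scalar $\beta_0\in\FF_q^\times$. Lift this basis to an $\Or/p^2$--basis of the second copy of $R$, and take the dual basis in the first copy. In these coordinates $1+p\,\iota(u,0)=\sigma_b$ with $b=\beta_0u^p$. As $u=b^p\beta_0^{-p}$, the lemma follows.
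\end{proof}

The next lemma realizes the maps $\sigma_b$ over a $p$--adic field, in such a way that the Kummer condition distinguishes $b$ from $b^p$.

\begin{lemma}\label{local}
There are a finite extension $\cK$ of $\Q_p(\mu_{4p^2})$, a principally polarized abelian surface $B$ over $\cK$ with $B[4]\subseteq B(\cK)$, a symplectic isomorphism $B[p^2]\simeq(\Or/p^2)^2$, and a surjective homomorphism $b:\Gal(\ov\cK/\cK)\to\FF_q$ such that:
\begin{itemize}
\item[(a)] $\sigma(x,y)=(x+p\,b(\sigma)y,y)$ for all $\sigma\in\Gal(\ov\cK/\cK)$;
\item[(b)] if $\psi:\FF_q\to\FF_q$ is additive and $\sigma\mapsto(\psi(b(\sigma)),0)\in\FF_q^2=B[p]$ lies in $\delta(B(\cK))$, then $\psi$ is $\FF_q$--linear.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cF$ be the Lubin-Tate group with logarithm $l(x)=\sum_{i\geq0}x^{q^i}/p^i$. It has an action of $\Or$, and $[p](x)\equiv x^q\pmod p$. The Galois group of $\Or[1/p]$ acts on $T_p\cF$ by a character with values in $\Or^\times$, whose norm is the cyclotomic character. Over $\FF_q$, the reduction of $\cF$ is the formal group of a supersingular elliptic curve $E$ with Frobenius $p$. Take a finite extension $\cK$ of $\Or[1/p]$ that contains $\mu_{4p^2}$ and $\cF[p^2]$, and over whose residue field $E[4]$ is rational.

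\smallskip
\emph{Two extensions of $\cF$ by itself.} Over $\Q_p[U]$ put
\[m(x)=\sum_{i,j\geq0}\frac{U^{q^i}x^{pq^{i+j}}}{p^{i+j+1}},\qquad \mathbf f(x_1,x_2)=\big(l(x_1)+m(x_2),\,l(x_2)\big).\]
Let $s$ be the endomorphism $U\mapsto U^p$ of the coefficient ring. Then
\[\mathbf f(\mathbf x)=\mathbf x+\frac1p\begin{pmatrix}0&U\\0&0\end{pmatrix}(s\mathbf f)(\mathbf x^p)+\frac1p\,(s^2\mathbf f)(\mathbf x^q).\]
By the functional equation lemma \cite[Section 10.2]{Haz}, a series satisfying such an equation is the logarithm of a formal group $\cH$ over $\Z_p[U]$. This group is an extension of $\cF$, with coordinate $x_2$, by $\cF$, with coordinate $x_1$. We have
\[[p]_\cH(x_1,x_2)=\big([p]x_1+_\cF h(x_2),\,[p]x_2\big),\qquad l(h(x))=p\,m(x)-m([p]x).\]
The series $h$ has coefficients in $\Z_p[U]$, vanishes for $U=0$, and begins with $(1-p^{p-1})Ux^p$. So it is $Ux^p$ times a unit.

Now specialize $U$ to a uniformizer of $\cK$. Let $\cG$ be the push-out of $\cH$ along multiplication by $p$ on the subgroup $\cF$. Its logarithm is $(l(x_1)+p\,m(x_2),l(x_2))$. The maps $(x_1,x_2)\mapsto(\omega^px_1,\omega x_2)$, for $\omega\in\mu_{q-1}$, define compatible actions of $\Or$ on $\cH$ and $\cG$. Both Tate modules are free of rank $2$ over $\Or$. In adapted bases, the Galois group acts on them by
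\[\begin{pmatrix}\ov\chi&\widetilde b\\0&\chi\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\ov\chi&p\widetilde b\\0&\chi\end{pmatrix}\]
respectively. Here $\chi\equiv1\pmod{p^2}$, and $\chi\ov\chi$ is the cyclotomic character. Let $b$ be the reduction of $\widetilde b$ modulo $p$.

\smallskip
\emph{The surface.} The form $\Tr\circ\det$ is a perfect alternating Galois-equivariant pairing on $T_p\cG$ with values in $\Z_p(1)$. By Tate's full faithfulness theorem \cite{Ta}, it defines a principal quasi-polarization of the $p$--divisible group $\cG$. The special fibre of $\cG$ is $E^2[p^\infty]$. There the quasi-polarization is a unimodular hermitian form over the maximal quaternion order $\End(E)\otimes\Z_p$.

Such a form has an orthonormal basis. Indeed, its reduction is a nondegenerate hermitian form over $\FF_q$, so it can be diagonalized, and every element of $\Z_p^\times$ is a reduced norm. After changing the identification with $E^2[p^\infty]$, the quasi-polarization therefore comes from the product polarization of $E^2$. The Serre-Tate theorem identifies deformations of an abelian variety with those of its $p$--divisible group (see \cite{Ka}). Together with Grothendieck's existence theorem, it gives a principally polarized abelian scheme $B$ over the integers of $\cK$ with $B[p^\infty]=\cG$. Its $4$--torsion is rational, and (a) holds.

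\smallskip
\emph{Ramification.} Let $\lambda$ be a nonzero point of $\cF[p]$ and put $t=v_\cK(\lambda)$, so that $v_\cK(p)=(q-1)t$. Choose $(y,\lambda)\in\cH[p]$. Then $\cL=\cK(y)$ is the fixed field of $\ker b$, and
\[v_\cK([p]y)=v_\cK(h(\lambda))=1+pt<(q-1)t.\]
The Newton polygon gives $v_\cK(y)=(1+pt)/q$. Hence $\cL/\cK$ is totally ramified of degree $q$, and $b$ is surjective.

Let $v$ be the normalized valuation of $\cL$ and let $\varpi$ be a uniformizer. For $\sigma\in\Gal(\cL/\cK)$ write $\sigma\varpi=\varpi(1+\varepsilon_\sigma)$. If $\sigma\neq1$, then $v(\sigma y-y)=v(\lambda)=qt$. Since $v(y)=1+pt$ is prime to $p$, we obtain
\[v(\varepsilon_\sigma)=i:=(q-p)t-1.\]
Note that $pi>qt$, because $p\geq3$, and that $v(p)>qt$.

We claim that every integer $y'$ of $\cL$ with $v(\sigma y'-y')\geq qt$ for all $\sigma$ satisfies
\begin{equation}\label{leading}
\sigma y'-y'\equiv\kappa\,\varepsilon_\sigma\pmod{\varpi^{qt+1}},
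\end{equation}
with $\kappa$ independent of $\sigma$. Write $y'=\sum_{j=0}^{q-1}a_j\varpi^j$, with the $a_j$ integers of $\cK$. Then
\[\sigma y'-y'=\sum_ja_j\varpi^j\big((1+\varepsilon_\sigma)^j-1\big).\]
The terms with $p\mid j$ have valuation at least $\min(pi,v(p))>qt$. For $\sigma\neq1$, the nonzero terms with $p\nmid j$ have the pairwise distinct valuations $v(a_j)+j+i$, so each of them has valuation at least $qt$. This proves \eqref{leading}, with $\kappa=\sum_{p\nmid j}ja_j\varpi^j$.

Let $\psi$ be as in (b). There is a point $D\in B(\cL)$ with $\sigma D-D=(\psi(b(\sigma)),0)$ for all $\sigma$. The group of points of the special fibre has order prime to $p$. Multiplying $D$ by an integer congruent to $1$ modulo $p$, we may assume that $D$ is a point of $\cG$. Its second coordinate $y''$ is Galois invariant. Subtracting the $\cK$--point $(0,y'')$, we may assume that $D=(y',0)$.

Modulo $\varpi$, and up to nonzero constant factors, the quotients $(\sigma y'-y')/\lambda$ and $(\sigma y-y)/\lambda$ are $\psi(b(\sigma))^p$ and $b(\sigma)^p$. By \eqref{leading}, applied to $y'$ and to $y$, the first function of $\sigma$ is a constant multiple of the second. Thus $\psi$ is linear.
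\end{proof}

We now pass to a field over which \eqref{star} holds. Field extensions are used to create elements of $\Sha$ in \cite{ClS}. Our use of auxiliary ramified primes follows Mazur and Rubin \cite{MR2}. The next two propositions apply to any admissible triple.

\begin{proposition}\label{tower}
Let $y\in Y(K)$ be a full point and put $A=\A_y$. There is a finite extension $L/K$ over which $y$ remains full and all the decomposition groups of $L(A[p^2])/L$ are cyclic. If $c\notin\cS(K)$, we can choose $L$ so that $c\notin\cS(L)$.
\end{proposition}

\begin{proof}
Only finitely many places have a noncyclic decomposition group. Let $D$ be such a group of largest order. It is solvable, so it has a quotient of some prime order $r$. By the Grunwald-Wang theorem, which has no exceptional case in prime degree, there is a cyclic extension $L/K$ of degree $r$ with any prescribed behaviour at finitely many places.

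At each place whose decomposition group is isomorphic to $D$, we prescribe a cyclic subextension of degree $r$ of $K_v(A[p^2])/K_v$. We also ask $L/K$ to ramify at some place that is unramified in $K(A[p^2])$, so that $y$ remains full. Over $L$, no decomposition group is isomorphic to $D$, and no new noncyclic type of order at least $|D|$ appears. After finitely many such steps all the decomposition groups are cyclic. It remains to preserve $c\notin\cS$ at each step. For $r\neq p$ this follows by corestriction, so let $r=p$.

For each $s\in\cS(K)$ the class $c-s$ is nonzero. It remains nonzero over $K(A[p])$, because $\Hh^1(\Gamma,V)=0$. Hence there is a place $u_s\nmid p$ of good reduction, totally split in $K(A[p])$, at which $c-s$ is unramified and nonzero. The completion at $u_s$ contains $\mu_p$. We may therefore ask, in addition, that $L/K$ be ramified at each of the finitely many places $u_s$.

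Put $T=T_pA$, and suppose that $a\in\Lambda(L)$ reduces to $\res c$. Then $\cores a$ reduces to $pc=0$, so $\cores a=pa_0$ with $a_0\in\Hh^1(K,T)$. The group $\Hh^1(K,T)/\Lambda(K)$ embeds in $\prod_vT_p\Hh^1(K_v,A)$ and is thus torsion free. So $a_0\in\Lambda(K)$. Let $s\in\cS(K)$ be its reduction and put $u=u_s$. The class $a_1=a-\res a_0$ has corestriction zero and reduces to $\res(c-s)$.

Let $\Delta=\Gal(L/K)$ and let $I$ be the augmentation ideal of $\Z_p[\Delta]$. Under Shapiro's isomorphism, corestriction is induced by the augmentation, and restriction is induced by $x\mapsto x\otimes\nu$, where $\nu=\sum_{\sigma\in\Delta}\sigma$. Hence $a_1$ comes from a class $a_2\in\Hh^1(K,T\otimes I)$. Modulo $p$ the element $\nu$ lies in $I/pI$. Since $\Hh^0(K,V)=0$, the map $\Hh^1(K,V\otimes I)\to\Hh^1(K,V\otimes\Z_p[\Delta])$ is injective. So the reduction of $a_2$ is $(c-s)\otimes\nu$, which is unramified at $u$.

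The inertia group $J$ at $u$ acts trivially on $T$ and maps onto $\Delta$, and its maximal pro-$p$ quotient is $\Z_p$. Therefore $\Hh^1(J,T\otimes I)$ and $\Hh^1(J,V\otimes I)$ are both isomorphic to $T\otimes I/I^2$, and reduction modulo $p$ is an isomorphism between them. Thus $a_2$ vanishes on $J$. As $(T\otimes I)^J=0$, it vanishes in $\Hh^1(K_u,T\otimes I)$.

It follows that $c-s$ becomes zero over the completion of $L$ above $u$. This is impossible, since a nonzero unramified homomorphism stays nonzero over a totally ramified extension.
\end{proof}

The abelian variety just obtained is defined over the subfield $K$. If $L\neq K$, its Weil restriction from $L$ therefore has reducible $p$--torsion. We repair this with a linear system argument of the kind used by Moret-Bailly \cite{MB}.

\begin{proposition}\label{move}
Let $X$ be a parameter space over $L$ and let $x\in X(L)$. Let $S$ be a sufficiently large finite set of places, over whose complement we spread out $X$. There is an integer $d$ prime to $p$ with the following property. There are extensions $L'/L$ of degree $d$ and full $S$--integral points $x'\in X(L')$, arbitrarily close to $x$ at all the finite places above $S$, such that $\Ind_{L'}^\Q\A_{x'}[p]$ is absolutely irreducible.
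\end{proposition}

\begin{proof}
By Bertini's theorem, there is a smooth geometrically connected curve $Z\subseteq X$ through $x$ over which the geometric monodromy group of $X'$ is still $G\cap\Sp(M)$. Let $\ov Z$ be its smooth compactification, of genus $\gamma$, and let $D=\ov Z\setminus Z$. We take $S$ so large that these data spread out over the $S$--integers, with $x$ disjoint from $D$.

For large $d$, regard $H=\Hh^0(\ov Z,\Or_{\ov Z}(dx-D))$ as an affine space. For $h$ in a dense open subset $H^\circ$, the function $1+h$ has $d$ simple zeros, and they lie in $Z\setminus\{x\}$. If $h$ is an $S$--integral section, then $1+h$ equals $1$ along the closure of $D$, so its zeros are $S$--integral points of $Z$. As $h$ tends to $0$ at a place $v$, all these zeros tend to $x$.

Put $\Gamma^0=\Gamma\cap\Sp(M)$. The zeros of $1+h$, together with the geometric $\Gamma^0$--cover above them, define a geometric monodromy group $\Pi\subseteq\Gamma^0\wr S_d$ on $H^\circ$. Let $m=d-\deg D-2\gamma$. By Riemann-Roch, any $m$ distinct points of $Z\setminus\{x\}$ impose independent conditions on $H$. Hence the variety of tuples $(h,z_1,\dots,z_m)$, with the $z_i$ distinct zeros of $1+h$, is an open subset of an affine bundle over an open subset of $Z^m$. Its $(\Gamma^0)^m$--cover is therefore geometrically irreducible. It follows that $\Pi$ is $m$--transitive on the zeros and that
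\[|\Pi|\geq|\Gamma^0|^m\,\frac{d!}{(d-m)!}.\]
So the index of $\Pi$ in $\Gamma^0\wr S_d$ is bounded independently of $d$. The same is true of the index of $P=\Pi\cap C^d$ in $C^d$.

Suppose that $P$ does not map onto $C\times C$ for some pair of coordinates. By $2$--transitivity this happens for every pair, and then the index of $P$ is at least $2^{\lfloor d/2\rfloor}$. We fix $d$ prime to $p$ and large enough to exclude this. By Definition \ref{adm}(ii), the group $P$ then acts on $V^d\otimes\ov\FF_p$ through $2gd$ distinct nontrivial characters.

We now view $h$ as a rational point of $R_{L/\Q}H^\circ$, an open subset of an affine space over $\Q$. The universal zero of $1+h$ is a connected finite \'etale cover of this space, of degree $d[L:\Q]$, and the $G$--cover above it is connected too. Let $\mathcal V$ be the direct image of $\A[p]$ from the universal zero.

Over $\ov\Q$ the space $R_{L/\Q}H^\circ$ is the product of the conjugates of $H^\circ$. So the monodromy group of $\mathcal V$ contains the product of the corresponding groups $P$, and this product splits $\mathcal V\otimes\ov\FF_p$ into lines with pairwise distinct characters. The arithmetic monodromy group permutes the $d[L:\Q]$ copies of $V$ transitively, and the stabilizer of a copy acts on it as $\Gamma$. Hence it permutes the lines transitively, and $\mathcal V$ is absolutely irreducible.

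Choose a $\Z$--lattice in $H$ consisting of $S$--integral sections that are small at the finite places of $S$. By Hilbert's irreducibility theorem, it contains a point $h\in H^\circ$ at which the $G$--cover has connected fibre and the monodromy group of $\mathcal V$ does not drop. A zero $x'$ of $1+h$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We use the triple of Lemma \ref{group}. Weil restriction from $L'$ to $\Q$ preserves principal polarizations and induces the $p$--torsion. It also preserves the groups of points and the Weil-Ch\^atelet groups, both global and local. So it is enough to find the two counterexamples in the form $\A_{x'}$ over $L'$, with $x'$ as in Proposition \ref{move}.

(a) Apply Lemma \ref{hilbert} and Proposition \ref{tower} to the parameter space $\X$. We obtain a full point $x\in\X(L)$ with cyclic decomposition groups. Take $x'$ as in Proposition \ref{move}. Above $S$, its decomposition groups are subgroups of those of $x$, by Krasner's lemma. At the other places $\A_{x'}[p^2]$ is unramified. Hence all its decomposition groups are cyclic, and $c$ satisfies \eqref{star}. Since $x'$ lies on $\X$, we have $c\in\delta(\A_{x'}(L'))$. Since $x'$ is full, $c\neq0$ and $\A_{x'}(L')[p]=0$. We conclude by Lemma \ref{criterion}(a).

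(b) Let $B$ and $\cK$ be as in Lemma \ref{local}. By Lemma \ref{group}, the variety $B^r$ defines a point $y_0\in Y(\cK)$, at which $c$ is the homomorphism $\sigma\mapsto(b(\sigma)^px_0,0)$. Applying Lemma \ref{local}(b) to a nonzero coordinate of $x_0$, we get $\X_{y_0}(\cK)=\emptyset$. As $\X\to Y$ is proper, the same holds on a neighbourhood $\Omega$ of $y_0$.

By weak approximation, $\cK$ is a completion of a number field that contains $k_0$ but not $\zeta$. Lemma \ref{hilbert} then gives a full point $y\in Y(K)$ lying in $\Omega$ at a place with completion $\cK$. For $A=\A_y$ we have $c\notin\Sel_p(K,A)$, and in particular $c\notin\cS(K)$.

Let $L$ be given by Proposition \ref{tower}, and choose points $W_v$ as in \eqref{star}. By Lemma \ref{witness} there is a class $z\in\Hh^1(L,A[p^m])$, for some $m$, whose image $\eta\in\Hh^1(L,A)$ satisfies
\[p\eta\in\Sha(L,A),\qquad\alpha:=\sum_v\la\eta_v,W_v\ra_v\neq0 .\]

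We put $z$ into a family. Let $Y''\to Y$ be a finite \'etale cover over which $\A[p^m]\simeq\mu_{p^m}^{2g}$. Then $\A[p^m]$ embeds in the torus $\mathcal T=R_{Y''/Y}\mathbb G_m^{2g}$. The quotient $X=(\mathcal T/\A[p^m])_L$ is a parameter space, and $\mathcal T_L\to X$ is an $\A[p^m]$--torsor. Since $\Hh^1(L,\mathcal T_y)=0$, the fibre of this torsor at some point $x\in X(L)$ above $y$ has class $z$.

Take $S$ so large that it contains the places above $p$, that $\A$ and this torsor extend over the model of $X$, and that $\eta_v=0$ for $v\notin S$. Let $x'\in X(L')$ be given by Proposition \ref{move}. Denote by $A'$, $z'$ and $\eta'$ the corresponding objects at $x'$.

At a finite place $v'$ not above $S$, the variety $A'$ has good reduction and $z'$ is unramified. So $\eta'_{v'}=0$, and a point $W_{v'}$ as in \eqref{star} exists by Lemma \ref{cyclic}. All the infinite places are complex.

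Let now $v'$ lie above a finite place $v\in S$. As $d$ is fixed, there are only finitely many possible fields $L'_{v'}$. If $x'$ is close enough to $x$, then by Krasner's lemma the module $A'[p^{m+1}]$ over $L'_{v'}$, with its Weil pairing and the classes $c$ and $z'$, is the restriction of the corresponding data at $x$. Let $W_{v'}$ correspond to $W_v$. Then $c_{v'}=\delta(W_{v'})$. The class $\delta_m(W_v)$ depends only on $A[p^{m+1}]$, so \eqref{tate} gives
\[\la\eta'_{v'},W_{v'}\ra_{v'}=[L'_{v'}:L_v]\,\la\eta_v,W_v\ra_v.\]
Moreover $p\eta'_{v'}=0$ for $x'$ close enough to $x$. Indeed, the $\A$--torsor over $X$ that specializes to $p\eta$ and $p\eta'$ is smooth, and it has an $L_v$--point above $x$.

Thus $c$ satisfies \eqref{star} over $L'$, the class $p\eta'$ lies in $\Sha(L',A')$, and $\sum_{v'}\la\eta'_{v'},W_{v'}\ra_{v'}=d\alpha$. This sum is nonzero, because $\alpha$ has order $p$ and $p\nmid d$. We conclude by Lemma \ref{criterion}(b).
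\end{proof}

\begin{remark}
In these examples both problems have positive answers for $n=1$, since $\Hh^1(\Gamma,V)=0$. The hypothesis of \cite{CS} that fails is the second one, as $\iota$ embeds $V$ in $\End(V)$.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

For part (a) we construct an admissible triple of rank $6$. For part (b) we show that $\Hh^1_\loc$ vanishes. The last step of that proof extends a criterion of Gillibert and Ranieri \cite{GR} from cyclic to abelian subgroups.

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) Let $M=W(\FF_{p^6})/p^2$, with Frobenius $\varphi$. Choose a unit $\epsilon$ with $\epsilon^\varphi=-\epsilon$ and put $\la x,y\ra=\Tr(\epsilon\,x\,y^{\varphi^3})$. This form is perfect and alternating. Let $\ell=p^2-p+1$, let $C=\mu_\ell$ act by multiplication, and put $\Gamma=C\rtimes\la\varphi\ra$.

The group $C$ is symplectic because $\ell\mid p^3+1$, and $\varphi$ has multiplier $-1$. The order of $p$ modulo $\ell$ is $6$, and $V$ is free over $\la\varphi\ra$. So conditions (i) and (ii) of Definition \ref{adm} hold. Define $\iota$ by
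\[\la\iota(u)x,y\ra=\Tr\Big(\epsilon\,u\,\big(x^{\varphi^2}y^{\varphi^4}+x^{\varphi^4}y^{\varphi^2}\big)\Big).\]
The right-hand side is symmetric in $x$ and $y$, so $\iota(u)\in\mathfrak{sp}(V)$. It is invariant under $C$, because $\ell\mid1+p^2+p^4$, and it changes sign under $\varphi$. Hence $\iota$ is $\Gamma$--equivariant. By Lemma \ref{albert} with $\tau=\varphi^2$, the map $\iota(u)$ is invertible for $u\neq0$. Thus (iii) holds with $\theta(u)=\iota(u)^{-1}u$ and $\theta(0)=0$.

Lemma \ref{hilbert} and Proposition \ref{tower} now give a full point $x\in\X(L)$ with cyclic decomposition groups. Lemma \ref{criterion}(a) applies to the threefold $\A_x$.

(b) Put $V=A[p]$, $M=A[p^n]$, $G=\Gal(k(M)/k)$ and $G_1=\Gal(k(V)/k)$. A polarization of $A$ is either injective on $V$ or kills $V$, and in the second case it is divisible by $p$. So $A$ has a polarization of degree prime to $p$, and $G_1\subseteq\GSp(V)$. By Section \ref{prelim} it suffices to prove that $\Hh^1_\loc(G,M)=0$.

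Let $C$ be a minimal normal subgroup of $G_1$. If $C$ is not abelian, it is a product of nonabelian simple groups, so it lies in $\Sp(V)$ and does not contain $-1$. Every nonabelian finite simple group contains a Klein four-group, by the theorems of Feit-Thompson, Burnside and Brauer-Suzuki. The common eigenspaces of a Klein four-group in $\Sp(V)$ are nondegenerate, hence of even dimension. As $\dim V\leq4$, there are exactly two of them, and the four-group contains $-1$. This is a contradiction.

Therefore $C$ is an elementary abelian $r$--group for some prime $r$. By irreducibility, $V^C=0$ and $r\neq p$. It follows that $\Hh^1(G_1,V)=0$. The kernel $P$ of $G\to G_1$ is a $p$--group, so $C$ lifts to a subgroup of $G$, which we still call $C$.

Suppose that $\Hh^1_\loc(G,M)\neq0$. Since $V^G=0$, the natural map $\Hh^1(G,V)\to\Hh^1(G,M)[p]$ is bijective. So there is a cocycle $c:G\to V$, with nonzero class, whose image lies in $\Hh^1_\loc(G,M)$. We may assume that $c$ vanishes on $C$. Its restriction to $P$ is a $C$--equivariant homomorphism, and it is nonzero because $\Hh^1(G_1,V)=0$.

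We claim that $r\mid p-1$. Suppose not. Then $r$ is odd and $C\subseteq\Sp(V)$. The set $\Psi$ of characters of $C$ on $V\otimes\ov\FF_p$, written additively, is thus of the form $\{\pm\alpha\}$ or $\{\pm\alpha,\pm\beta\}$. The graded pieces of the congruence filtration of $P$ embed in $\End(V)$. Since $c|_P\neq0$, three elements of $\Psi$, not necessarily distinct, have sum zero. After renaming, either $3\alpha=0$ or $2\alpha=\pm\beta$. The group $G_1$ and the Frobenius of $\ov\FF_p$ together act transitively on $\Psi$, by automorphisms of the character group. So in the second case we also have $2\beta=\pm\alpha$, whence $4\alpha=\pm\alpha$. In both cases $r\in\{3,5\}$. As $p\equiv1\pmod{15}$, this proves the claim.

Let $Q$ be minimal among the subgroups of $P$ that are normalized by $C$ and on which $c$ does not vanish. Since $r\mid p-1$, the Frattini quotient of $Q$ is a sum of one-dimensional $C$--modules. The homomorphism $c$ factors through it. By minimality there is only one summand, so $Q$ is cyclic. Hence $c$ vanishes in $\Hh^1(Q,M)$. It also vanishes in $\Hh^1(QC,M)$, because $[QC:Q]$ is prime to $p$. Write $c(\sigma)=\sigma a-a$ on $QC$, with $a\in M$. As $c$ vanishes on $C$, we have $a\in M^C=0$. Then $c$ vanishes on $Q$, a contradiction.
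\end{proof}

\begin{remark}\label{rem:growth}
Over a fixed number field and in a fixed dimension $g$, counterexamples with irreducible $p$--torsion exist for only finitely many $p$. Keep the notation $V$ and $G_1$. If $G_1$ contains a nontrivial scalar, then $\Gal(k(A[p^n])/k)$ contains its Teichm\"uller lift, and the first cohomology of $A[p^n]$ vanishes. So assume that $G_1$ has no such scalar.

The group $G_1$ has no nontrivial normal $p$--subgroup. By \cite[Theorem 0.2]{LaP}, it therefore has normal subgroups $H_2\subseteq H_1$ with $H_2$ abelian of order prime to $p$, with $H_1/H_2$ perfect, and with $[G_1:H_1]$ bounded by a constant $J(2g)$. Conjugation and the $p$--th power map generate a group $\Sigma$ of automorphisms of $H_2$. It permutes the characters of $H_2$ on $V\otimes\ov\FF_p$ faithfully and transitively. For $a\in H_2$, the product $\prod_{s\in\Sigma}s(a)$ is then a scalar, hence trivial. So the multiplier of $a$ has order dividing $|\Sigma|$. As $H_1$ and $H_2$ have the same group of multipliers, we get $[k(\zeta_p):k]\leq J(2g)\,(2g)!$.
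\end{remark}

\end{document}
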